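# On context-free languages of words of bounded rank

Claude

*Autonomous unpublished manuscript*

**Abstract**

Ésik and Okawa proved that a Müller context-free language (MCFL) of scattered words is a Büchi context-free language (BCFL) exactly when the Hausdorff ranks of its words have a finite bound. We extend their theorem beyond scattered words, using a rank that counts nested shuffles as well as nested infinite products. First we prove that an arbitrary MCFL has bounded rank iff it is a BCFL and so is every MCFL contained in it. A countable bound on the rank already implies a finite one.

Next we show that an MCFL whose words all have a rank is a BCFL iff it has bounded rank. This is the widest possible range for the equivalence, since every other MCFL contains a BCFL of unbounded rank. As applications, every countable MCFL is a BCFL, and boundedness is decidable for all Müller context-free grammars, although being a BCFL is not.

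## 1 Introduction

Countable words, that is, labeled countable linear orderings, arise as frontiers of infinite trees [3]. The frontiers of regular trees are the regular words. They are generated from the letters by concatenation, $\omega$-power, reverse $\omega$-power and shuffle [12, 1], operations that go back to Läuchli and Leonard [13]. Monadic second-order logic (MSO) is decidable on countable words [14], and the languages it defines have an algebraic description [2].

Ésik and Iván introduced context-free grammars for countable words, with Büchi acceptance in [5] and with Müller acceptance in [6]. The resulting languages are the BCFLs and the MCFLs, and the second class is strictly larger. They showed that the Hausdorff ranks in a BCFL of scattered words have a finite bound, and that those in an MCFL of scattered words have either a finite bound or no countable bound. Ésik and Okawa [9] then proved that an MCFL of scattered words is a BCFL iff the ranks have a finite bound. Later work supplied expressions for the MCFLs of scattered words [7] and for all MCFLs [10], and an algorithm for checking MSO properties of MCFLs [8]. We know of no earlier extension of the theorem of [9] to words that are not scattered.

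In this paper we give such an extension. Adding shuffles to Hausdorff's construction yields a rank that agrees with the Hausdorff rank on scattered words and is finite on all regular words, dense ones included. We call a word *ranked* if the construction reaches it, and a language *bounded* if its words are ranked with a common finite bound. We prove that for every MCFL $L$:

- $L$ is bounded iff every MCFL contained in $L$, including $L$ itself, is a BCFL (Theorem 4.4).
- All words of $L$ are ranked iff every BCFL contained in $L$ is bounded (Theorem 5.2).

Consequently, an MCFL of ranked words is a BCFL iff it is bounded. The theorem of [9] is the scattered case. Since both statements are equivalences, they also determine how far each of its two implications extends. We describe the two classes explicitly as well: they arise from the BCFLs and the MCFLs of scattered words, respectively, by substituting regular words for letters. The last section contains applications to countable languages and to decision problems.

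The proof in [9] rests on the fact that a bounded MCFL of scattered words has a grammar in which no nonterminal derives infinitely many copies of itself. This fails as soon as the language contains one dense word. Our main step shows that in a grammar for a bounded language, all words generated by such a nonterminal are factors of a single regular word. We then reduce to the theorem of [9], which we use and do not reprove. The analysis of grammars by strong components and reproductive nonterminals comes from [5, 6, 9]. The canonical decomposition of a shuffle in Section 3 appears, for unlabeled orderings, in the work of Ervin and Gu [4]; see also [17].

## 2 Basic notions

### 2.1 Linear orderings

All linear orderings are countable. We write $\omega$, $-\omega$ and $\eta$ for the order types of the natural numbers, the negative integers and the rationals $\mathbb{Q}$. An *interval* is a convex subset, and a *condensation* is a partition into nonempty intervals. Pairwise disjoint nonempty intervals are ordered in the natural way. An ordering is *scattered* if no subset has type $\eta$.

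We use the version of Hausdorff's hierarchy adopted in [9]. The class $VD_0$ consists of the finite orderings. For a countable $\alpha>0$, the class $VD_\alpha$ consists of the finite sums of $\omega$-sums and $(-\omega)$-sums of members of $\bigcup_{\beta<\alpha}VD_\beta$. An ordering $I$ is scattered iff it lies in some $VD_\alpha$, and the least such $\alpha$ is its *Hausdorff rank* $\mathrm r(I)$. Scattered sums of scattered orderings are scattered, and passing to a subset does not increase the rank. The ordinal $\omega^\xi$ and its reverse have rank $\xi$. See [16].

### 2.2 Words and languages

Alphabets are finite. A *word* over $A$ is a linear ordering labeled in $A$, taken up to isomorphism. The set of all words is $A^\sharp$, and the empty word is $\epsilon$. The *product* $\prod_{i\in I}u_i$ is the ordered sum of the words $u_i$, which we call its *pieces*. It is a *scattered product* if $I$ is scattered.

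An *occurrence* of $u$ in $v$ is an interval of $v$ isomorphic to $u$. If there is one, $u$ is a *factor* of $v$, written $u\preceq v$. We write $\mathrm{Fac}$, $\mathrm{Pre}$ and $\mathrm{Suf}$ for the sets of factors, prefixes and suffixes of a word or language, with $\epsilon$ included. The *substitution* $L[a\mapsto L_a]$ replaces each occurrence of $a$, independently, by a word of $L_a$.

Let $E$ be a nonempty, finite or countable set of nonempty words. The *shuffle* $\sigma=E^\eta$ is the product $\prod_{q\in\mathbb Q}u_q$ in which every $u_q$ is in $E$ and each member of $E$ is used on a dense set of indices. It is unique up to isomorphism [16]. The pieces indexed by a nonempty interval of $\mathbb Q$ without endpoints form another copy of $\sigma$. Hence every interval of $\sigma$ meeting two pieces contains an occurrence of $\sigma$, and

$$\mathrm{Fac}(\sigma)=\mathrm{Fac}(E)\cup\mathrm{Suf}(E)\,\sigma\,\mathrm{Pre}(E).\tag{1}$$

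The *regular words* are generated from $\epsilon$ and the letters by concatenation, the powers $u^\omega$ and $u^{-\omega}$, and shuffles of finite sets. A *regular homomorphism* substitutes a fixed nonempty regular word for each letter. It maps regular words to regular words.

Let $W_0=A^*$. For a countable $\alpha>0$, let $W_\alpha$ consist of the finite products of $\omega$-products, $(-\omega)$-products and shuffles whose pieces lie in $\bigcup_{\beta<\alpha}W_\beta$. The *rank* $\rho(u)$ is the least $\alpha$ with $u\in W_\alpha$. If it exists, $u$ is *ranked*; otherwise $\rho(u)=\infty$. A language is *bounded* if it is contained in $W_n$ for some integer $n$.

For example, $\{a,b\}^\eta$ has rank 1 and $(\{a\}^\eta b)^\omega$ has rank 2. A word $\prod_{q\in\mathbb Q}a^{n_q}$ with pairwise distinct positive integers $n_q$ is not ranked, as it is not scattered and has no shuffle as a factor.

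LEMMA 2.1

1. *If $u\preceq v$ then $\rho(u)\le\rho(v)$. Also, $\rho(uv)=\max\{\rho(u),\rho(v)\}$.*
2. *On scattered words, $\rho$ is the Hausdorff rank. Regular words have finite rank.*
3. *If $I$ is scattered, $\alpha$ is countable and $\rho(u_i)\le\alpha$ for all $i\in I$, then $\rho(\prod_{i\in I}u_i)\le\alpha+\mathrm r(I)$.*

*Proof.* A factor of a finite product or a $(\pm\omega)$-product is a product of the same kind of factors of its pieces. Together with (1), this gives monotonicity by induction on $\rho(v)$. The formula for $uv$ follows since each $W_\alpha$ is closed under concatenation. For the second claim, no shuffle can take part in the construction of a scattered word, and each operation on regular words raises the rank by at most 1. The third claim follows by induction on $\mathrm r(I)$. □

LEMMA 2.2 *Suppose that $F$ is a set of pairwise disjoint nonempty intervals of a scattered product, and that $F$ has order type $\eta$. Then the members of $F$ contained in some single piece include a set of type $\eta$.*

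*Proof.* Pick a position in each member of $F$. Since the index set is scattered, two of these positions lie in the same piece. That piece contains all members of $F$ between the corresponding two. □

For a finite nonempty set $U$ of regular words, let $\mathrm{Sc}(U)$ be the set of all scattered products of words in $\mathrm{Fac}(U)$. Let $\mathrm{Sc}_n(U)$ be the set of such products whose index set has Hausdorff rank at most $n$. By Lemma 2.1, all words in $\mathrm{Sc}(U)$ are ranked, and $\mathrm{Sc}_n(U)$ is bounded.

### 2.3 Context-free languages

A *Müller context-free grammar* (MCFG) $G=(N,A,R,S,\mathcal F)$ is a context-free grammar together with a family $\mathcal F$ of nonempty sets of nonterminals. Derivation trees may be infinite. A tree is *proper* if, on each infinite path, the set of labels seen infinitely often belongs to $\mathcal F$. A *Büchi context-free grammar* (BCFG) is the special case in which $\mathcal F$ consists of all sets meeting a given set $N_\infty$.

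The *frontier* of a tree is the word formed by its leaves not labeled $\epsilon$. We write $X\Rightarrow^\infty p$ if some proper tree has root label $X$ and frontier $p\in(N\cup A)^\sharp$. Put $L(X)=\{u\in A^\sharp:X\Rightarrow^\infty u\}$ and $L(G)=L(S)$, and let $L(a)=\{a\}$ for $a\in A$. The languages of MCFGs and BCFGs are the MCFLs and BCFLs. Cutting a proper tree at an antichain of vertices, or grafting proper trees onto its leaves, gives a proper tree.

We use the following known results. *Definable* means definable by an MSO sentence among countable words.

- **(F1)** Both BCFLs and MCFLs include the ordinary context-free languages and are closed under substitution [5, 6].
- **(F2)** The intersection of an MCFL with a definable language is effectively an MCFL, and emptiness of MCFLs is decidable; cf. [6, 8].
- **(F3)** Every nonempty MCFL contains a regular word.
- **(F4)** An MCFL of scattered words is a BCFL iff it is bounded [9, Corollary 4.3].

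For (F2), the proper trees whose frontier satisfies a given sentence form an MSO-definable set of trees. This set is recognized by a Müller tree automaton [14], and the frontier languages of such automata are the MCFLs. For (F3), a nonempty recognizable set of trees contains a regular tree [15], whose frontier is a regular word [12]. We often combine the two facts: if some word of an MCFL has a definable property, then some regular word of it does.

A symbol $Z\in N\cup A$ is *accessible* from $Y\in N$ if it occurs in a word derived from $Y$ in finitely many steps, possibly none. The *component* of $X$ is the set of nonterminals mutually accessible with $X$. A symbol is *lower than* $X$ if it is accessible from $X$ and outside this component. This relation is well-founded, and "induction on $X$" refers to it.

Our results are trivial for the empty language. We therefore assume that every nonterminal is accessible from $S$ and generates some word; by (F2) this can be arranged effectively. Whenever $Z$ is accessible from $Y$, we use (F3) to fix regular words $x_{YZ},y_{YZ}\in A^\sharp$ with

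$$Y\Rightarrow^\infty x_{YZ}\,Z\,y_{YZ}.$$

As in [6], $X$ is *reproductive* if $X\Rightarrow^\infty p$ for some $p$ with infinitely many occurrences of $X$. We call $X$ *densely reproductive* if $p$ can be chosen so that these occurrences do not form a scattered set. A *pattern of type $\tau$* for $X$ is a regular word $P$ over $A\cup\{X\}$ such that $X\Rightarrow^\infty P$ and the occurrences of $X$ in $P$ have order type $\tau$. Note that $P[X\mapsto L(X)]\subseteq L(X)$.

A reproductive nonterminal has a pattern of type $\omega$ or $-\omega$, and a densely reproductive one has a pattern of type $\eta$. Indeed, keep a set of occurrences of the desired type in $p$ and replace all other nonterminal occurrences by terminal words. The words over $A\cup\{X\}$ derivable from $X$ form an MCFL, so (F2) and (F3) provide a regular example.

Consider a derivation tree with terminal frontier, and a nonempty set $T$ of inner vertices closed under taking ancestors. Its *border* $\partial T$ is the set of vertices outside $T$ whose parent is in $T$, ordered from left to right. The frontier of the tree is the product, indexed by $\partial T$, of the frontiers of the subtrees rooted in $\partial T$.

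LEMMA 2.3 *If $T$ has no infinite antichain, then $\partial T$ is scattered and $\mathrm r(\partial T)\le1$. If $T$ has no antichain of type $\eta$, then $\partial T$ is scattered.*

*Proof.* If infinitely many vertices have two children in $T$, then König's lemma gives a path through infinitely many of them, and hence an infinite antichain. So under the first hypothesis, $T$ consists of a finite part followed by finitely many disjoint paths. The border of a path embeds in $\omega+(-\omega)$, which proves the first claim.

Suppose that $D\subseteq\partial T$ has type $\eta$. Call a vertex of $T$ *rich* if it has at least two descendants in $D$; it then has infinitely many. Given a rich vertex, choose four of its descendants in $D$ and a level of the tree deeper than all four. Infinitely many elements of $D$ lie between any two consecutive chosen ones, so a rich vertex of this level lies between them. Thus every rich vertex has three pairwise incomparable rich descendants. Starting from the root, keep the middle one and repeat with the other two. The vertices kept form an antichain of type $\eta$. □

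## 3 Factors of regular words

In this section we collect the facts about words needed for the main theorems.

We first recall that MSO can quantify over condensations, cf. [2]. Every countable ordering has a two-coloring in which no interval with at least two elements is monochromatic. To obtain one, first color adjacent elements differently. Each closed interval $[p,q]$ with $p<q$ and no adjacent elements still has infinitely many uncolored elements, and these countably many intervals can be given both colors in turn. If the classes of a condensation are colored in this way, they become the maximal monochromatic intervals.

It follows that $K[b\mapsto L_b]$ is effectively definable whenever $K$ and the $L_b$ are definable and no $L_b$ contains $\epsilon$. In particular, definable languages are closed under concatenation and star. Scatteredness is definable, and by induction on $n$, so is being scattered of rank at most $n$.

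LEMMA 3.1 *Let $u$ be a regular word and $U$ a finite nonempty set of regular words.*

1. *The language $\{u\}$ is a BCFL.*
2. *The languages $\{u\}$, $\mathrm{Fac}(U)$, $\mathrm{Sc}(U)$ and $\mathrm{Sc}_n(U)$ are effectively definable.*
3. *There is a finite set $H$ of nonempty regular words with $\mathrm{Fac}(U)\subseteq H^*$.*

*Proof.* With $S\in N_\infty$, the rules $S\to bS$, $S\to Sb$ and $S\to Sb_1S\cdots b_kS$ generate $b^\omega$, $b^{-\omega}$ and $\{b_1,\dots,b_k\}^\eta$, respectively. These three words are also definable. The claims about $\{u\}$ follow by substitution.

Next, $\mathrm{Pre}(u)$, $\mathrm{Suf}(u)$ and $\mathrm{Fac}(u)$ can be built from finitely many regular words by union, concatenation and star. This is proved by induction on $u$. The case of concatenation is immediate. For an $\omega$-power we have

$$\begin{aligned}
\mathrm{Pre}(v^\omega)&=v^*\,\mathrm{Pre}(v)\cup\{v^\omega\},\\
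\mathrm{Suf}(v^\omega)&=\mathrm{Suf}(v)\,v^\omega\cup\{\epsilon\},\\
\mathrm{Fac}(v^\omega)&=\mathrm{Fac}(v)\cup\mathrm{Suf}(v)\,\mathrm{Pre}(v^\omega),
\end{aligned}$$

and $v^{-\omega}$ is symmetric. For $\sigma=E^\eta$, use (1) together with $\mathrm{Pre}(\sigma)=\{\epsilon\}\cup\sigma\,\mathrm{Pre}(E)$ and $\mathrm{Suf}(\sigma)=\{\epsilon\}\cup\mathrm{Suf}(E)\,\sigma$. This gives the third claim and the definability of $\mathrm{Fac}(U)$. Substituting $\mathrm{Fac}(U)\setminus\{\epsilon\}$ into the appropriate one-letter languages gives $\mathrm{Sc}(U)$ and $\mathrm{Sc}_n(U)$. □

LEMMA 3.2 *If an MCFL $L$ is contained in $\mathrm{Sc}(U)$, then $L=h(K)$ for a regular homomorphism $h$ and an MCFL $K$ of scattered words. If $L\subseteq\mathrm{Sc}_n(U)$, then $K$ can be chosen to be a BCFL.*

*Proof.* Take $H$ as in Lemma 3.1, an alphabet $B$ and a bijection $h:B\to H$. Let $K$ be the set of scattered words $s\in B^\sharp$ with $h(s)\in L$. In the second case, require also that $s$ has rank at most $n$. In both cases $h(K)=L$.

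To see that $K$ is an MCFL, first substitute $\{a\}\cup(\{a\}\times B)$ for each letter $a$ in $L$, so that positions may carry a tag from $B$. Then retain the words having a condensation with the following definable properties:

- Each class has exactly one tagged position, and if the tag is $b$, then the class spells $h(b)$.
- The classes form a scattered ordering, of rank at most $n$ in the second case.

Finally, erase the untagged letters and replace the others by their tags. The result is $K$, which is an MCFL by (F1) and (F2). In the second case it is a BCFL by (F4). □

We now give a local test for being a factor of a shuffle $\sigma$. Call two positions of a word $w$ equivalent if the closed interval between them contains no occurrence of $\sigma$. This relation is transitive, because whenever $\sigma=vv'$, one of $v,v'$ contains an occurrence of $\sigma$. Its classes are intervals, which we call the *$\sigma$-blocks* of $w$. Positions in different pieces of $\sigma$ are inequivalent, so no block contains an occurrence of $\sigma$.

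Let $E_\sigma$ be the set of words that appear as $\sigma$-blocks of $\sigma$ itself. A block $c$ of $w$ is *admissible* if $sct\in E_\sigma$ for some words $s,t$, where $s=\epsilon$ unless $c$ is the first block of $w$, and $t=\epsilon$ unless $c$ is the last.

LEMMA 3.3 *A word is a factor of $\sigma$ iff all its $\sigma$-blocks are admissible.*

*Proof.* The blocks of an interval of $\sigma$ are its nonempty intersections with the blocks of $\sigma$. This proves necessity.

Every block of $\sigma$ lies within a piece, and so has occurrences of $\sigma$ on both sides. Therefore the blocks of an occurrence of $\sigma$ in any word $w$ are entire blocks of $w$. It follows that every member of $E_\sigma$ appears as a block strictly between any two distinct blocks of $w$. As $\sigma$ has no first or last block, we get $\sigma=E_\sigma^\eta$.

Suppose that all blocks of $w$ are admissible. If there is at most one, then clearly $w\preceq\sigma$. Otherwise, remove the first and last blocks, if they exist. The remaining blocks have order type $\eta$ and belong to $E_\sigma$, and each member of $E_\sigma$ appears densely. Hence $w\in\mathrm{Suf}(E_\sigma)\,\sigma\,\mathrm{Pre}(E_\sigma)$, and $w\preceq\sigma$ by (1). □

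Lower bounds on the rank will come from the occurrences of a fixed nonempty word $m$. An *$m$-family* in $w$ is a set of pairwise disjoint occurrences of $m$. We call $w$ *$m$-scattered* if all its $m$-families are scattered, and then write $\mathrm r_m(w)$ for the supremum of their Hausdorff ranks. A word without an occurrence of $m$ is $m$-scattered. For regular $m$, being $m$-scattered is definable, since every $m$-family is a set of classes of some condensation.

LEMMA 3.4

1. *Factors and scattered products of $m$-scattered words are $m$-scattered. If $m\preceq m'$, then every $m$-scattered word is $m'$-scattered.*
2. *Let $w$ be a product of $m$-scattered words $w_i$, and let $\alpha$ be countable. Then $\mathrm r_m(w)\le\alpha$ if the product is finite and all $\mathrm r_m(w_i)\le\alpha$, or if it is a $(\pm\omega)$-product and all $\mathrm r_m(w_i)<\alpha$.*
3. *If $w$ is $m$-scattered, then $\mathrm r_m(w)\le\rho(w)$.*

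*Proof.* In the first claim, the assertion on products is Lemma 2.2, and the rest is clear.

For the second, assign each member of an $m$-family to the first piece it meets, or to the last in the case of $-\omega$. The members assigned to $w_i$ form an $m$-family in $w_i$ with at most one extra element at an end, so their Hausdorff rank is at most $\mathrm r_m(w_i)$. The whole family is the ordered sum of these sets.

The third claim follows from the second by induction on $\rho(w)$. Here we use that an $m$-scattered shuffle has no occurrence of $m$, since a shuffle contains a set of disjoint copies of itself of type $\eta$. □

A *marker* for a language $L$ is a nonempty regular word $m$ such that $\mathrm r_m$ takes arbitrarily large countable values on the ranked $m$-scattered words of $L$. By Lemma 3.4, a language with a marker contains words of arbitrarily large countable rank.

## 4 Context-free languages of bounded rank

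In this section we characterize the bounded MCFLs. An *escape* of an MCFG $G$ is a triple $(X,P,U)$, where $P$ is a pattern of type $\omega$ or $-\omega$ for $X$ and $U$ is a finite nonempty set of regular words over $A$, such that every $X$-free factor of $P$ is in $\mathrm{Fac}(U)$ and

$$L(X)\cap\mathrm{Sc}(U)\not\subseteq\mathrm{Fac}(U).$$

The next two lemmas show that $L(G)$ is unbounded exactly when $G$ has an escape.

LEMMA 4.1 *If $G$ has an escape, then $L(G)$ has a marker.*

*Proof.* Let $(X,P,U)$ be an escape. By symmetry, assume that $P$ has type $\omega$. Put $M=L(X)\cap\mathrm{Sc}(U)$. By (F2), (F3) and Lemma 3.1, there is a regular word $m\in M\setminus\mathrm{Fac}(U)$, necessarily nonempty. Every word of $M$ is ranked, and is $m$-scattered by Lemma 3.4. Since $P$ is a scattered product of letters $X$ and $X$-free words, we have $P[X\mapsto M]\subseteq M$.

For a nonempty $z\in M$ and a countable ordinal $\xi$, we define a word $w_\xi(z)\in M$ having a $z$-family of type $\omega^\xi$. Let $w_0(z)=z$. For $\xi>0$, choose ordinals $\xi_i<\xi$ with $\sum_{i<\omega}\omega^{\xi_i}=\omega^\xi$, and substitute $w_{\xi_i}(z)$ for the $i$th occurrence of $X$ in $P$. For finite $\xi$ we take all $\xi_i=\xi-1$, so that $w_\xi(z)$ is regular when $z$ is.

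Choose an integer $k$ greater than the ranks of $x_{SX}$ and $y_{SX}$, and let $m'=w_k(m)$. Then $m'$ is regular, $m\preceq m'$, and $\rho(m')\ge\mathrm r_m(m')\ge k$. Hence $m'$ occurs in neither $x_{SX}$ nor $y_{SX}$. By Lemmas 2.1 and 3.4, the words

$$x_{SX}\,w_\xi(m')\,y_{SX}\in L(G)$$

are ranked and $m'$-scattered. They have $m'$-families of rank $\xi$, so $m'$ is a marker for $L(G)$. □

LEMMA 4.2 *Suppose that $G$ has no escape. Then each $L(X)$ is contained in $\mathrm{Sc}_n(U)$ for some $n$ and $U$. If $X$ is reproductive, then $L(X)\subseteq\mathrm{Fac}(u)$ for some regular word $u$.*

*Proof.* We use induction on $X$. Let $C$ be the component of $X$. By the induction hypothesis, there are $n$ and $V$ with $L(Z)\subseteq\mathrm{Sc}_n(V)$ for all symbols $Z$ lower than $X$.

Suppose first that $X$ is not reproductive. In a proper tree deriving a word of $L(X)$, let $T$ be the set of vertices labeled in $C$. If $T$ had an infinite antichain, we could cut the tree there and continue from each cut vertex, labeled $Y$ say, with $Y\Rightarrow^\infty x_{YX}Xy_{YX}$. This would make $X$ reproductive. So $\mathrm r(\partial T)\le1$ by Lemma 2.3, and $L(X)\subseteq\mathrm{Sc}_{n+1}(V)$.

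Suppose now that $X$ is reproductive, with a pattern $P$ of type $\omega$ or $-\omega$. We may assume that $L(X)\ne\{\epsilon\}$, and fix a nonempty regular word $w_0\in L(X)$. Take a finite set $H$ of regular words with $\mathrm{Fac}(V)\subseteq H^*$. Let $D$ be the finite set consisting of:

- the word $P[X\mapsto w_0]$;
- the words $x_{YZ}$ and $y_{YZ}$, for $Y\in C$ and $Z$ accessible from $Y$;
- the words in $H\cap\mathrm{Fac}(L(X))$.

Each member of $D$ is regular and is a factor of some word of $L(X)$. Substituting such words for different occurrences of $X$ in $P$, we obtain one word of $L(X)$ having all members of $D$ as factors. This property is definable, so there is a regular word $u\in L(X)$ with $D\subseteq\mathrm{Fac}(u)$. We will show that $L(X)\subseteq\mathrm{Fac}(u)$.

For every $Z$ accessible from $X$ and every finite set $U$ of regular words containing $u$, we have

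$$L(Z)\cap\mathrm{Sc}(U)\subseteq\mathrm{Fac}(U).\tag{2}$$

Indeed, if $z$ belongs to the left side, then $x_{XZ}\,z\,y_{XZ}\in L(X)\cap\mathrm{Sc}(U)$. All $X$-free factors of $P$ are factors of $u$, and $(X,P,U)$ is not an escape. So this word is in $\mathrm{Fac}(U)$, and hence so is $z$.

*Claim 1.* If $Z$ is lower than $X$, then $L(Z)\subseteq\mathrm{Fac}(u)$.

Each word of $L(Z)$ is a scattered product of words of $H$. The words used are factors of a word of $L(X)$, so they lie in $D$. Now apply (2) with $U=\{u\}$.

*Claim 2.* There is a shuffle $\sigma$ with $u\preceq\sigma\preceq u$.

By (2), $P[X\mapsto u]\preceq u$. Thus the nonempty word $u$ contains three disjoint occurrences of itself. Keeping the middle one and repeating inside the other two, we find a $u$-family of type $\eta$ in $u$. In an expression building $u$ from the letters, take a minimal subexpression whose value $\sigma$ is not $u$-scattered. Then $u\preceq\sigma\preceq u$. By Lemma 3.4, its outermost operation is not a concatenation or a $(\pm\omega)$-power, so it is a shuffle.

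*Claim 3.* If $Y\in C$ and $v\in L(Y)$, then $v\preceq u$ or $u\preceq v$.

Being a counterexample is a definable property of $v$, so it suffices to treat regular $v$. Substitute $x_{XY}\,v\,y_{XY}$ for one occurrence of $X$ in $P$, and $u$ for all others. The resulting word lies in $L(X)\cap\mathrm{Sc}(\{u,v\})$, so by (2) it is a factor of $u$ or of $v$. It has both $u$ and $v$ as factors, and the claim follows.

Assume now, for a contradiction, that some $v\in L(X)$ is not a factor of $u$. Fix a proper derivation tree for $v$. For a vertex $\nu$, let $I(\nu)$ be the interval of $v$ formed by the frontier of its subtree. Call $\nu$ *bad* if $I(\nu)$ is not a factor of $u$. The root is bad, and so is every ancestor of a bad vertex. By Claim 1, bad vertices are labeled in $C$. By Claims 2 and 3, their intervals contain occurrences of $\sigma$.

Let $c$ be any $\sigma$-block of $v$. We show that it is admissible by transferring it to a word to which (2) applies. Put

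$$T=\{\nu:\ \nu\text{ is bad and }I(\nu)\cup c\text{ is an interval}\}.$$

This set contains the root and is closed under taking ancestors. For $\nu\in T$, the interval $I(\nu)$ has a position outside $c$, since $c$ contains no occurrence of $\sigma$. If two such intervals have positions on the same side of $c$, then the position nearer to $c$ belongs to both. Hence every antichain in $T$ has at most two elements, and $\partial T$ is scattered by Lemma 2.3.

At each bad vertex of $\partial T$, labeled $Y$ say, replace the subtree by a proper tree deriving

$$u_Y=x_{YX}\,u\,y_{YX}.$$

Let $v'\in L(X)$ be the new frontier. Each $u_Y$ is a product of three factors of $u$, and the other vertices of $\partial T$ contribute factors of $u$. Thus $v'\in\mathrm{Sc}(\{u\})$, and (2) gives $v'\preceq u\preceq\sigma$.

*Claim 4.* The interval $c$ is a $\sigma$-block of $v'$. It is first, or last, in $v'$ iff it is so in $v$.

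Every replaced interval is disjoint from $c$ and is separated from it by some position of $v$. So $c$ survives as an interval of $v'$, and its positions remain equivalent. Since nonempty intervals were replaced by nonempty words, $v'$ has a position on a given side of $c$ iff $v$ does.

By symmetry, it remains to take $p\in c$ and a position $p'$ of $v'$ to the right of $c$, and to find an occurrence of $\sigma$ in $[p,p']$. If $p'$ is an old position, let $q=p'$. If $p'$ lies in the word replacing an interval $J$, let $q$ be a position of $v$ strictly between $c$ and $J$. In both cases $q\notin c$, so the interval $[p,q]$ of $v$ contains an occurrence of $\sigma$.

If $[p,q]$ meets no replaced interval, that occurrence survives inside $[p,p']$. Otherwise it meets a replaced interval $J'$. Then $J'$ lies to the right of $c$, and to the left of $p'$ in the first case or of $J$ in the second. The word $u_Y$ replacing $J'$ therefore lies inside $[p,p']$, and $\sigma\preceq u_Y$. This proves Claim 4.

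By Lemma 3.3, $c$ is admissible in $v'$, and hence in $v$. As $c$ was arbitrary, the same lemma gives $v\preceq\sigma\preceq u$, a contradiction. So $L(X)\subseteq\mathrm{Fac}(u)\subseteq\mathrm{Sc}_0(\{u\})$. □

The next lemma is specific to Büchi acceptance.

LEMMA 4.3 *Suppose that $G$ is a BCFG and $m$ is a marker for $L(G)$. Then $m$ is a marker for $L(X)$ for some densely reproductive $X$.*

*Proof.* Choose $X$ such that $m$ is a marker for $L(X)$ but for no $L(Z)$ with $Z$ lower than $X$. Let $C$ be its component. Some countable $\theta$ bounds $\mathrm r_m$ on the ranked $m$-scattered words of all these $L(Z)$. Take a ranked $m$-scattered word $w\in L(X)$ with $\mathrm r_m(w)>\theta+1$, and let $T$ be the set of vertices labeled in $C$ in a proper tree for $w$.

The subtrees rooted in $\partial T$ have ranked $m$-scattered frontiers, on which $\mathrm r_m\le\theta$. If $T$ had no infinite antichain, Lemmas 2.3 and 3.4 would give $\mathrm r_m(w)\le\theta+1$. So $T$ has one. By König's lemma, $T$ also contains an infinite path, and therefore $C$ contains some $Y\in N_\infty$.

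Using three incomparable vertices of $T$ and mutual accessibility within $C$, we obtain a finite derivation tree with root $Y$ and frontier of the form

$$p_0\,Y\,p_1\,X\,p_2\,Y\,p_3.$$

Graft copies of this tree onto the two displayed leaves $Y$, and continue indefinitely. Every infinite path of the result meets $Y$ infinitely often, so the tree is proper. The displayed occurrences of $X$ have order type $\eta$. Since $Y$ is accessible from $X$, the nonterminal $X$ is densely reproductive. □

THEOREM 4.4 *The following conditions are equivalent for any MCFL $L\subseteq A^\sharp$.*

1. *$L$ is bounded.*
2. *Some countable ordinal bounds the ranks of the ranked words in $L$.*
3. *$L$ has no marker.*
4. *$L\subseteq\mathrm{Sc}_n(U)$ for some integer $n$ and finite set $U$ of regular words.*
5. *$L=h(K)$ for a regular homomorphism $h$ and a BCFL $K$ of scattered words.*
6. *Every MCFL contained in $L$ is a BCFL.*

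*In particular, every bounded MCFL is a BCFL.*

*Proof.* Clearly 1 implies 2, and 2 implies 3 by Lemma 3.4. Under 3, a grammar for $L$ has no escape by Lemma 4.1, so 4 holds by Lemma 4.2. Lemma 3.2 shows that 4 implies 5. By (F4) and Lemma 2.1, 5 implies 1. Thus the first five conditions are equivalent.

A language satisfying 5 is a BCFL by (F1) and Lemma 3.1. So every bounded MCFL is a BCFL. Since subsets of bounded languages are bounded, 1 implies 6.

Finally, assume 6, and suppose that $m$ is a marker for $L$. The $m$-scattered words of $L$ form an MCFL $L'$, which also has marker $m$. By 6, some BCFG generates $L'$. Lemma 4.3 provides a nonterminal $X$ of this grammar, a pattern $P$ of type $\eta$ for $X$, and a word $w\in L(X)$ with $m\preceq w$. Then $x_{SX}\,P[X\mapsto w]\,y_{SX}$ lies in $L'$ but is not $m$-scattered. This contradiction proves that 6 implies 3. □

We give an example, writing regular words in the rules as abbreviations. Take $\mathcal F=\{\{Y\}\}$ and

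$$X\to aXb\ \mid\ \epsilon\ \mid\ b^\omega\,Y\,a^{-\omega},\qquad Y\to Y\,a^{-\omega}\,X\,b^\omega\,Y.$$

Both nonterminals are densely reproductive, so the conversion in [9, Theorem 4.1] does not apply. With $\sigma=\{a^{-\omega}b^\omega\}^\eta$, induction on the nesting of $X$ gives

$$L(X)=\{a^nb^n:n\ge0\}\cup\{a^nb^\omega\,\sigma\,a^{-\omega}b^n:n\ge0\}.$$

This infinite language is bounded and consists of factors of the single word $\sigma$, as in Lemma 4.2.

## 5 Characterization of BCFLs of ranked words

An arbitrary BCFL need not be bounded. For instance, $\{a\}^\sharp$ is generated by $S\to SaS\mid\epsilon$ with $S\in N_\infty$. In this section we show that every such example contains a word that is not ranked.

LEMMA 5.1 *Suppose that the occurrences of $X$ in $P\in(A\cup\{X\})^\sharp$ have order type $\eta$, and that $M\subseteq A^\sharp$ has a marker. Then some word of $P[X\mapsto M]$ is not ranked.*

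*Proof.* Assume that all these words are ranked, and let $\theta$ be the rank of one of them. Every $X$-free factor of $P$ then has rank at most $\theta$.

Let $m$ be a marker for $M$. Choose $m$-scattered words $w_q\in M$, for $q\in\mathbb Q$, that contain $m$ and have pairwise distinct countable ranks greater than $\theta$. Substitute them for the occurrences of $X$ in $P$. Let $w$ be the result, and let $J_q$ be the interval occupied by $w_q$.

Among the intervals of $w$ containing at least two of the $J_q$, choose one of least rank $\alpha$. It contains a set of $J_q$ of type $\eta$, so $\alpha>0$. It is therefore a finite product of $(\pm\omega)$-products and shuffles whose pieces have rank less than $\alpha$. By Lemma 2.2, one of these finitely many factors, say $\sigma$, contains a set of $J_q$ of type $\eta$. By minimality, no piece of $\sigma$ contains two of the $J_q$. A second application of Lemma 2.2 shows that $\sigma$ is a shuffle.

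No piece of $\sigma$ meets two of the $J_q$, since it would contain all those in between. Moreover, any $J_q$ that meets a piece is contained in it. Otherwise $J_q$ would meet two pieces and contain an occurrence of $\sigma$, although $w_q$ is $m$-scattered and $\sigma$ is not.

Thus a piece meeting $J_q$ has the form $s\,w_q\,t$, where $s,t$ are $X$-free factors of $P$, and has rank $\rho(w_q)$. A piece meeting no $J_q$ has rank at most $\theta$. Hence a piece containing some $J_q$ is the only piece of its rank. This is impossible, as every piece of a shuffle is repeated. □

THEOREM 5.2 *The following conditions are equivalent for any MCFG $G$ and $L=L(G)$.*

1. *Every word of $L$ is ranked.*
2. *$L(X)$ is bounded for every densely reproductive nonterminal $X$.*
3. *$L=h(K)$ for a regular homomorphism $h$ and an MCFL $K$ of scattered words.*
4. *Every BCFL contained in $L$ is bounded.*

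*Proof.* If 2 fails for $X$, then $L(X)$ has a marker by Theorem 4.4. Applying Lemma 5.1 to a pattern of type $\eta$, we find a word of $L(X)$ that is not ranked. It is a factor of a word of $L$, which is not ranked either. So 1 implies 2.

Assume 2. We show by induction on $X$ that $L(X)\subseteq\mathrm{Sc}(U)$ for some $U$. If $X$ is densely reproductive, this follows from Theorem 4.4. Otherwise, consider a proper tree for a word of $L(X)$, and the set $T$ of vertices labeled in the component of $X$. Cutting and grafting as at the start of the proof of Lemma 4.2 shows that $T$ has no antichain of type $\eta$. By Lemma 2.3, the word is a scattered product of words generated by lower symbols, and the induction hypothesis applies. Now Lemma 3.2 gives 3. By Lemma 2.1, 3 implies 1.

Assume 1, and let $L'\subseteq L$ be a nonempty BCFL. The implication from 1 to 2, applied to a BCFG for $L'$, shows that its densely reproductive nonterminals generate bounded languages. By Lemma 4.3, $L'$ has no marker, so it is bounded by Theorem 4.4. Thus 1 implies 4.

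Finally, suppose that 2 fails for $X$. Let $m$ be a marker for $L(X)$, let $P$ be a pattern of type $\eta$ for $X$, and let $w_0\in L(X)$ be nonempty and regular. Put

$$P'=x_{SX}\,P\,y_{SX},\qquad u=P'[X\mapsto w_0].$$

Since $u$ has finite rank, $L(X)$ has an $m$-scattered word that contains $m$ and is not a factor of $u$. These properties are definable, so there is a regular such word $m'$. By Lemma 3.4, $m'$ is $m'$-scattered. The language

$$L'=P'[X\mapsto\{w_0,m'\}]$$

is contained in $L$, and is a BCFL by (F1) and Lemma 3.1.

Given a countable $\xi$, choose a set of occurrences of $X$ in $P'$ of type $\omega^\xi$. Substitute $m'$ there and $w_0$ elsewhere. The resulting word of $L'$ is a well-ordered product of copies of $m'$ and factors of $u$, so it is $m'$-scattered. It has an $m'$-family of rank $\xi$, so its own rank is at least $\xi$. Thus $L'$ is not bounded, and 4 implies 2. □

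COROLLARY 5.3 *An MCFL of ranked words is a BCFL iff it is bounded.*

*Proof.* Combine Theorems 4.4 and 5.2. □

The operational characterizations for scattered words extend in the same way. The closed $\mu\omega T'$-expressions of [9] denote exactly the BCFLs of scattered words, and the closed $\mu\omega T_s$-expressions of [7] denote exactly the MCFLs of scattered words. Writing $|t|$ for the language denoted by $t$, we obtain the following from Theorems 4.4 and 5.2.

COROLLARY 5.4 *A language is a BCFL (respectively, an MCFL) of ranked words iff it equals $h(|t|)$ for a regular homomorphism $h$ and a closed $\mu\omega T'$-expression (respectively, $\mu\omega T_s$-expression) $t$.*

## 6 Applications

Our first application does not mention rank.

THEOREM 6.1 *Every MCFL with only countably many words is a BCFL. In particular, every MCFL consisting of regular words is a BCFL.*

*Proof.* Countably many countable ordinals have a countable upper bound, so condition 2 of Theorem 4.4 holds. □

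THEOREM 6.2 *Given an arbitrary MCFG $G$, it is decidable whether $L(G)$ is bounded, and whether all its words are ranked. If they are all ranked, it is decidable whether $L(G)$ is a BCFL.*

*Proof.* We represent regular words by expressions and run two searches in parallel. The first looks for $n$ and $U$ with $L(G)\subseteq\mathrm{Sc}_n(U)$. The second looks for an escape $(X,P,U)$.

Each candidate can be tested by (F2) and Lemma 3.1. The inclusions involved amount to the emptiness of an MCFL intersected with a definable language. The relation $X\Rightarrow^\infty P$ says that an MCFL meets the definable language $\{P\}$, and the other requirements on $P$ are definable properties of it. By Lemmas 4.1 and 4.2, the first search succeeds iff $L(G)$ is bounded, and the second succeeds iff it is not.

It is decidable by (F2) whether a nonterminal is densely reproductive. Hence condition 2 of Theorem 5.2 is decidable. The last assertion follows from Corollary 5.3. □

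The procedure above comes with no complexity bound. The hypothesis in its last assertion cannot be dropped, as the following reduction in the style of Greibach [11] shows.

THEOREM 6.3 *It is undecidable whether a given MCFG generates a BCFL.*

*Proof.* Let $B=\{0,1\}$, and let $O$ be the set of all well-ordered words over $\{a\}$, which is an MCFL [6, 7]. From an ordinary context-free grammar for $K\subseteq B^*$ we can construct an MCFG for

$$L=K\,\{a\}^\sharp\ \cup\ B^*O.$$

Since it is undecidable whether $K=B^*$, it suffices to show that this equality holds iff $L$ is a BCFL. If it holds, then $L=B^*\{a\}^\sharp$ is a BCFL.

Suppose that $w\in B^*\setminus K$ and that a BCFG generates $L$. Form a new BCFG whose nonterminals are the pairs $(Y,f)$, where $Y$ is an old nonterminal and $f\preceq w$. For each rule $Y\to Z_1\cdots Z_k$ and each factorization $f=f_1\cdots f_k$, include

$$(Y,f)\to(Z_1,f_1)\cdots(Z_k,f_k).$$

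For a terminal $Z_i$, the pair $(Z_i,f_i)$ stands for $Z_i$. It is allowed only if $f_i=Z_i\in B$, or if $Z_i=a$ and $f_i=\epsilon$. The start symbol is $(S,w)$, and the designated nonterminals are the $(Y,\epsilon)$ with $Y\in N_\infty$.

In a proper tree of the new grammar, only finitely many vertices have a nonempty second component, by König's lemma. So the letters from $B$ in any generated word spell $w$. Conversely, a proper tree of the old grammar for such a word becomes a proper tree of the new one when each vertex is annotated with the letters from $B$ below it. The new grammar therefore generates $wO$. This is an unbounded language of scattered words, contradicting (F4). □
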